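\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheoremstyle{Intro}{.6em}{.6em}{\itshape}{}{\bfseries}{.}{ }{\thmname{#1}\thmnote{ #3}}
\theoremstyle{Intro}
\newtheorem*{TheoremIntro}{Theorem}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\sSp}{\mathsf{Sp}}
\newcommand{\sSO}{\mathsf{SO}}
\newcommand{\sU}{\mathsf U}
\newcommand{\Rr}{\mathcal R}
\newcommand{\Ee}{\mathcal E}
\newcommand{\Tt}{\mathcal T}
\newcommand{\p}{\partial}
\newcommand{\wS}{\widetilde S}
\newcommand{\Area}{\operatorname{Area}}

\title[Maximal representations, minimal immersions and an energy inequality]{Maximal $\sSp(4,\R)$ representations, minimal immersions and an energy inequality}
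\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Collier's theorem that a representation in a Gothen or Hitchin component for $\sSp(4,\R)$ has a unique conformal structure in which its equivariant harmonic map is a minimal immersion. We show that any equivariant minimal surface has less energy than every other equivariant map, in every conformal structure, up to reparameterization. The argument consists of one Bochner formula and one comparison of $2\times2$ determinants, and it applies to all maximal representations into $\sSp(4,\R)$ and $\sSO_0(2,n)$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A surface group representation determines a harmonic map, and hence a Higgs bundle, only after the surface has been given a conformal structure. For maximal representations into $\sSp(4,\R)$ there is a canonical choice, namely the one which makes the harmonic map conformal. In this paper we deduce the uniqueness of that choice (Theorem \ref{MainThm}) from an elementary energy inequality (Theorem \ref{EnergyThm}).

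Throughout, $S$ is a closed oriented surface of genus $g\geq2$, with fundamental group $\Gamma$, universal cover $\wS$ and Teichm\"uller space $\Tt(S)$. Conformal structures are regarded as complex structures compatible with the orientation. A representation $\rho:\Gamma\to\sSp(4,\R)$ is \emph{maximal} if its Toledo invariant satisfies $|\tau(\rho)|=2g-2$. Among the components with $\tau=2g-2$ are the smooth ones, denoted $\Rr_d(\sSp(4,\R))$ with $g-1<d\leq 3g-3$ \cite{Got01,BGG12}. The value $d=3g-3$ gives the Hitchin components, and the other values give the $2g-3$ Gothen components. As in \cite{Col16}, a harmonic map from a Riemann surface is called a \emph{minimal immersion} if it is a conformal immersion. The main theorem of \cite{Col16} is the case $\rho\in\Rr_d(\sSp(4,\R))$ of the following statement.

\begin{TheoremIntro}[\ref{MainThm}]
Let $\rho:\Gamma\to\sSp(4,\R)$ be maximal. There is exactly one point $[J_\rho]\in\Tt(S)$ at which a $\rho$-equivariant harmonic map $\wS\to\sSp(4,\R)/\sU(2)$ is weakly conformal. The equivariant harmonic map for $J_\rho$ is unique, and it is a minimal immersion and an embedding.
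\end{TheoremIntro}

\begin{Remark}
The existence of a possibly branched minimal surface is an earlier theorem of Labourie \cite{Lab08}. We quote it (Theorem \ref{ExistenceThm}), as do \cite{Col16,AC19,CTT19}. What those papers add is uniqueness and the absence of branch points, and both are proved here from the definitions.
\end{Remark}

The group $\sSp(4,\R)$ is a double cover of $\sSO_0(2,3)$. We work with $\sSO_0(2,n)$, whose symmetric space $X$ is the set of positive definite planes in $\R^{2,n}$. Write $\Ee_J(f)$ for the energy of an equivariant map $f:\wS\to X$ in the conformal structure $J$.

\begin{TheoremIntro}[\ref{EnergyThm}]
Let $\rho:\Gamma\to\sSO_0(2,n)$ be maximal, and let $f_0$ be a $\rho$-equivariant map which is harmonic and weakly conformal for $J_0$. For every conformal structure $J$ and every smooth $\rho$-equivariant map $f$,
\[\Ee_J(f)\geq\Ee_{J_0}(f_0).\]
If equality holds, then $f=f_0\circ\varphi$ for a biholomorphism $\varphi:(\wS,J)\to(\wS,J_0)$ which commutes with $\Gamma$.
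\end{TheoremIntro}

Uniqueness follows at once, since two minimal surfaces must have the same energy. The inequality is proved as follows. Up to topological constants, the energy equals the holomorphic energy $\int|\p f|^2$. A Bochner formula shows that the planes $f_0(x)$ are the tangent planes of a spacelike surface $u:\wS\to\R^{2,n}$ with $\langle u,u\rangle=-1$, whose area is the holomorphic energy of $f_0$. Each plane $f(x)$ is orthogonal to exactly one point $u(\varphi(x))$ of this surface, and this defines a self-map $\varphi$ of $S$ of degree one. Orthogonal projection between positive planes does not \emph{decrease} area, so the Jacobian of $\varphi$ is at most $|\p f|^2$. Integrating gives the inequality.

\smallskip
\noindent\textbf{Earlier work.}
For Hitchin representations, Theorem \ref{MainThm} is due to Labourie \cite{Lab17}. Collier \cite{Col16} proved it for the Gothen components, and Alessandrini and Collier \cite{AC19} for all maximal representations. These proofs establish the infinitesimal rigidity of cyclic surfaces and then pass to uniqueness by a global argument on the character variety. See \cite{LZ26} for a recent general treatment of such rigidity.

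The simplest proof known to us, and the closest to ours, is that of Collier, Tholozan and Toulisse \cite{CTT19}; see also the survey \cite{Tou17}. They use stability to put the Higgs bundle in a normal form, and its cyclic symmetry to split the harmonic metric. This produces a maximal surface in the pseudo-hyperbolic space $\mathbb H^{2,n-1}$. Given two such surfaces, they show that the scalar product is negative on the product of suitable lifts and attains a maximum greater than $-1$. Extending an argument of Bonsante and Schlenker \cite{BS10}, they then contradict the second derivative test by choosing directions adapted to the two second fundamental forms.

Our surface $u$ is their maximal surface, which for Hitchin representations goes back to Baraglia \cite{Bar09}. We obtain it without Higgs bundle theory, by integrating a Bochner formula in the manner of Eells and Wood \cite{EW76} and Toledo \cite{Tol79}. The splitting of the energy into holomorphic and topological parts is also classical. Lemma \ref{RetractionLem} is a form of the known fact that complete spacelike surfaces are entire graphs \cite{Mes07,CTT19,LTW20}. For $n=2$, areas of surfaces in anti-de Sitter manifolds are related to a holomorphic $1$-energy in \cite{BST17}. The step which we believe to be new is the pointwise comparison \eqref{KeyEq}. It replaces the whole analysis of a pair of maximal surfaces by a first order computation, in which the mean curvature and second fundamental form of $u$ never appear.

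\smallskip
\noindent\textbf{Organization of the paper.}
Section \ref{HarmonicSec} fixes notation and records the structure equations. In Section \ref{SpacelikeSec} we construct $u$ and a retraction of $X$ onto $\wS$. Section \ref{ProofSec} proves the two theorems. It ends with a complement, not needed for them, which recovers the infinitesimal rigidity behind the mapping class group invariant parameterization of \cite{Col16}.

\section{Maximal representations and harmonic maps}\label{HarmonicSec}

\subsection{The symmetric space}
Let $\R^{2,n}$ carry a symmetric bilinear form $\langle\ ,\ \rangle$ with two positive and $n$ negative directions, and let $X$ be the space of positive definite $2$-planes. We have $T_PX=\operatorname{Hom}(P,P^\perp)$, with the Hilbert--Schmidt metric defined by $\langle\ ,\ \rangle$ on $P$ and $-\langle\ ,\ \rangle$ on $P^\perp$. The Levi-Civita connection is induced by the connections on the bundles $P$ and $P^\perp$ given by orthogonal projection of the flat derivative. Since $X$ is contractible, its planes can be oriented continuously, in exactly two ways, and $\sSO_0(2,n)$ preserves both. Fix one of them. Let $\pi_Q$ denote the orthogonal projection onto $Q\in X$.

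\begin{Lemma}\label{ProjectionLem}
For $P,Q\in X$, the map $\pi_Q:P\to Q$ does not decrease lengths. Its determinant $\delta(P,Q)$ in oriented orthonormal bases satisfies $\delta(P,Q)\geq1$, with equality only if $P=Q$.
\end{Lemma}

\begin{proof}
Since $Q^\perp$ is negative definite, $\langle\pi_Qw,\pi_Qw\rangle\geq\langle w,w\rangle$, with equality only for $w\in Q$. Hence $|\delta|\geq1$, with equality only if $P=Q$. Finally, $\delta$ is continuous on the connected space $X\times X$ and equals $1$ on the diagonal, so it is positive.
\end{proof}

Let $\rho:\Gamma\to\sSO_0(2,n)$ be a representation. A smooth $\rho$-equivariant map $f:\wS\to X$ splits the trivial bundle $\wS\times\R^{2,n}$ as $P\oplus N$, where $P_x=f(x)$ and $N_x=f(x)^\perp$. Both summands descend to $S$. The Euler number of $P$ does not depend on $f$, because $X$ is contractible.

\begin{Definition}
The representation $\rho$ is \emph{maximal} if this Euler number is $\pm(2g-2)$. In that case we choose the orientation of the planes for which it is $2-2g$.
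\end{Definition}

\begin{Remark}\label{IsogenyRem}
The group $\sSp(4,\R)$ acts on the primitive part of $\Lambda^2\R^4$ and preserves the wedge pairing, which up to sign has signature $(2,3)$. This is the double cover $\sSp(4,\R)\to\sSO_0(2,3)$. It identifies $\sSp(4,\R)/\sU(2)$ with $X$, isometrically up to a constant factor. If $\C^4=V\oplus V^*$ as a representation of $\sU(2)$, then the positive plane fixed by $\sU(2)$ has complexification $\Lambda^2V\oplus\Lambda^2V^*$. So the Euler number of $P$ is, up to sign, the degree of the bundle associated to $V$, which is the Toledo invariant $\tau(\rho)$. Thus the two notions of maximality agree.
\end{Remark}

\subsection{Structure equations}
Fix a maximal $\rho$, a conformal structure $J$ with local coordinate $z=x+iy$, and a smooth equivariant map $f$. Extend $\langle\ ,\ \rangle$ complex bilinearly. On $N_\C=N\otimes\C$ put
\[s\cdot t=-\langle s,t\rangle,\qquad |s|^2=s\cdot\bar s,\]
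and let $\nabla$ be the projected connection. Take a local oriented orthonormal frame $(e_1,e_2)$ of $P$ and set $e=e_1+ie_2$. Then $w\mapsto\langle w,e\rangle$ is an orientation preserving isometry from $P$ to $\C$. Write
\[de=-i\omega\,e+\eta,\qquad \eta=a\,dz+b\,d\bar z,\]
where $\omega=\langle de_1,e_2\rangle$ and $a,b$ are local sections of $N_\C$. The form $\eta$ is $df$ evaluated on $e$. A change of frame multiplies $\eta$ by a function of modulus one, so $|a|^2|dz|^2$ and $|b|^2|dz|^2$ are globally defined on $S$.

For a section $s$ of $N_\C$, differentiating $\langle s,e\rangle=0$ gives
\begin{equation}\label{ProjEq}
\langle ds,e\rangle=s\cdot\eta=(s\cdot a)\,dz+(s\cdot b)\,d\bar z.
\end{equation}
Likewise $\langle ds,\bar e\rangle=s\cdot\bar\eta$, and so $ds=\nabla s+\frac12(s\cdot\bar\eta)\,e+\frac12(s\cdot\eta)\,\bar e$. The $N_\C$-component of the identity $\p_z\p_{\bar z}s=\p_{\bar z}\p_zs$, and the exterior derivative of $\omega=\langle de_1,e_2\rangle$, give the curvatures of $N$ and $P$:
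\begin{align}
2[\nabla_{\bar z},\nabla_z]s&=(s\cdot\bar a)\,a-(s\cdot a)\,\bar a+(s\cdot b)\,\bar b-(s\cdot\bar b)\,b,\label{RicciEq}\\
d\omega&=(|a|^2-|b|^2)\,dx\wedge dy.\label{GaussEq}
\end{align}
The Euler number of $P$ is $-\frac1{2\pi}\int_Sd\omega$. Maximality therefore says that
\begin{equation}\label{ToledoEq}
\int_S(|a|^2-|b|^2)\,dx\,dy=2\pi(2g-2).
\end{equation}
The pullback of the metric of $X$ is
\[\eta\cdot\bar\eta=(a\cdot\bar b)\,dz^2+(|a|^2+|b|^2)\,|dz|^2+(\bar a\cdot b)\,d\bar z^2.\]
By \eqref{ToledoEq}, the energy $\Ee_J(f)=\frac12\int_S|df|^2$ is
\begin{equation}\label{EnergyEq}
\Ee_J(f)=\int_S(|a|^2+|b|^2)\,dx\,dy=2\int_S|a|^2\,dx\,dy-2\pi(2g-2).
\end{equation}

\subsection{Minimal surfaces}
We call $(J,f)$ a \emph{minimal surface} for $\rho$ if $f$ is equivariant, and is harmonic and weakly conformal for $J$. Branch points are allowed. Harmonicity means that the covariant $\bar z$-derivative of $df(\p_z)$ vanishes. Evaluate this on $e$, and let $D=\nabla+i\omega$, a locally defined unitary connection on $N_\C$. We find that a minimal surface satisfies
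\begin{equation}\label{MinimalEq}
D_{\bar z}a=0\qquad\text{and}\qquad a\cdot\bar b=0.
\end{equation}

The following result is used only for the existence part of Theorem \ref{MainThm}.

\begin{Theorem}[Labourie \cite{Lab08}]\label{ExistenceThm}
If $\rho:\Gamma\to\sSp(4,\R)$ is maximal, then there are a conformal structure $J$ and a $\rho$-equivariant map $\wS\to\sSp(4,\R)/\sU(2)$ which is harmonic and weakly conformal for $J$.
\end{Theorem}

Labourie shows that the function $\Ee_\rho([J])=\inf_f\Ee_J(f)$ is proper on $\Tt(S)$. At a minimum, the harmonic map provided by Corlette \cite{Cor88} is weakly conformal by \cite{SU82,SY79}. We can now state the main theorem.

\begin{Theorem}\label{MainThm}
Let $\rho:\Gamma\to\sSp(4,\R)$ be maximal; for instance, let $\rho\in\Rr_d(\sSp(4,\R))$ with $g-1<d\leq3g-3$. There is exactly one point $[J_\rho]\in\Tt(S)$ at which a $\rho$-equivariant harmonic map $\wS\to\sSp(4,\R)/\sU(2)$ is weakly conformal. The equivariant harmonic map for $J_\rho$ is unique, and it is a minimal immersion and an embedding.
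\end{Theorem}

\section{Minimal surfaces and spacelike surfaces}\label{SpacelikeSec}

In this section $(J_0,f_0)$ is a minimal surface for a maximal representation $\rho:\Gamma\to\sSO_0(2,n)$, and $P,N,a,b$ refer to this pair.

\begin{Proposition}\label{SpacelikeProp}
The section $a$ has no zeros, so that $\sigma=|a|^2|dz|^2$ is a Riemannian metric on $S$ in the conformal class $J_0$. Moreover, there is a smooth map $u:\wS\to\R^{2,n}$ such that, for all $p\in\wS$ and $\gamma\in\Gamma$:
\begin{enumerate}
\item $\langle u(p),u(p)\rangle=-1$, $\ u(p)\perp f_0(p)$, and $u(\gamma p)=\pm\rho(\gamma)u(p)$;
\item $du_p$ is an orientation preserving isometry from $(T_p\wS,\sigma)$ onto the plane $f_0(p)$.
\end{enumerate}
\end{Proposition}

\begin{proof}
By \eqref{ToledoEq}, $a$ is not identically zero. It is holomorphic for the holomorphic structure $D^{0,1}$, so it has finitely many zeros on $S$, of total order $m\geq0$. Away from the zeros, $D_{\bar z}a=0$ and the Cauchy--Schwarz inequality give
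\[\p_{\bar z}\p_z\log|a|^2=\frac{([D_{\bar z},D_z]a)\cdot\bar a}{|a|^2}+\frac{|D_za|^2|a|^2-|(D_za)\cdot\bar a|^2}{|a|^4}\geq\frac{([D_{\bar z},D_z]a)\cdot\bar a}{|a|^2}.\]
By \eqref{GaussEq}, $[D_{\bar z},D_z]=[\nabla_{\bar z},\nabla_z]+\frac12(|a|^2-|b|^2)$. So by \eqref{RicciEq},
\[2\,([D_{\bar z},D_z]a)\cdot\bar a=|a|^4-|a\cdot a|^2+|a\cdot b|^2-|a\cdot\bar b|^2+(|a|^2-|b|^2)\,|a|^2.\]
The term $|a\cdot\bar b|^2$ vanishes by \eqref{MinimalEq}. With $\Delta=4\p_z\p_{\bar z}$, we obtain
\begin{equation}\label{BochnerEq}
\Delta\log|a|\ \geq\ (|a|^2-|b|^2)+\frac{|a|^4-|a\cdot a|^2}{|a|^2}.
\end{equation}
Integrate over the complement of the zeros in $S$. By the Gauss--Bonnet formula for the branched metric $|a|^2|dz|^2$, the left side gives $2\pi(2g-2-m)$. By \eqref{ToledoEq}, the first term on the right gives $2\pi(2g-2)$. The last term is nonnegative by Cauchy--Schwarz. Hence $m=0$ and $|a\cdot a|=|a|^2$ everywhere.

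Equality in Cauchy--Schwarz means that $\bar a\in\C a$. So $\C a$ is the complexification of a $\Gamma$-invariant real line subbundle of $N$. As $\wS$ is simply connected, this subbundle has a section $u$ with $u\cdot u=1$, and $u$ satisfies (1).

Write $a=\lambda u$, where $\lambda$ is a complex function with $|\lambda|=|a|>0$. The equation $D_{\bar z}a=0$ gives $\nabla_{\bar z}u\in\C u$, while $u\cdot u=1$ gives $u\cdot\nabla_{\bar z}u=0$. Thus $\nabla_{\bar z}u=0$, and since $u$ is real, $\nabla u=0$. In other words, $du$ takes values in $P$. Finally $a\cdot\bar b=0$ gives $u\cdot b=0$, so \eqref{ProjEq} reads $\langle du,e\rangle=\lambda\,dz$. This is (2).
\end{proof}

\begin{Lemma}\label{RetractionLem}
For each $Q\in X$ there is a unique point $r(Q)\in\wS$ with $u(r(Q))\perp Q$. The map $r:X\to\wS$ is smooth and satisfies $r(\rho(\gamma)Q)=\gamma\,r(Q)$ and $r\circ f_0=\mathrm{id}$. In particular, $f_0$ is an embedding.
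\end{Lemma}

\begin{proof}
By Lemma \ref{ProjectionLem} and Proposition \ref{SpacelikeProp}(2), the map $\pi_Q\circ u:\wS\to Q$ pulls the Euclidean metric back to a metric which is at least $\sigma$. This metric is complete, because $\sigma$ is lifted from the closed surface $S$. A local isometry from a complete surface to the plane is a covering map, hence a diffeomorphism. So $\pi_Q\circ u$ has exactly one zero, and this zero depends smoothly on $Q$ by the implicit function theorem. The two identities follow from its uniqueness and Proposition \ref{SpacelikeProp}(1).
\end{proof}

\section{The energy inequality and the proof of Theorem \ref{MainThm}}\label{ProofSec}

\begin{Theorem}\label{EnergyThm}
Let $(J_0,f_0)$ be a minimal surface for a maximal representation $\rho:\Gamma\to\sSO_0(2,n)$. For every conformal structure $J$ and every smooth $\rho$-equivariant map $f:\wS\to X$,
\[\Ee_J(f)\geq\Ee_{J_0}(f_0).\]
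If equality holds, then $f=f_0\circ\varphi$ for a biholomorphism $\varphi:(\wS,J)\to(\wS,J_0)$ which commutes with $\Gamma$.
\end{Theorem}

\begin{proof}
Let $\sigma$, $u$ and $r$ be associated to $(J_0,f_0)$ as in Section \ref{SpacelikeSec}. From now on $z,P,N,e,a,b$ refer to $(J,f)$. By \eqref{EnergyEq} applied to both pairs,
\begin{equation}\label{DifferenceEq}
\Ee_J(f)-\Ee_{J_0}(f_0)=2\left(\int_S|a|^2\,dx\,dy-\Area(S,\sigma)\right).
\end{equation}
The map $\varphi=r\circ f:\wS\to\wS$ commutes with $\Gamma$. It therefore descends to a self-map of $S$ which is homotopic to the identity, and so has degree one. If $dA_\sigma$ is the area form of $\sigma$ and $\varphi^*dA_\sigma=j\,dx\wedge dy$, then
\[\int_Sj\,dx\,dy=\Area(S,\sigma).\]

By the definition of $r$, the map $v=u\circ\varphi$ is a real section of $N$ with $v\cdot v=1$. We compute the determinant of
\[M=\pi_P\circ dv=\pi_P\circ du\circ d\varphi:T\wS\longrightarrow P\]
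in two ways. By \eqref{ProjEq}, $\langle M,e\rangle=(v\cdot a)\,dz+(v\cdot b)\,d\bar z$, so $\det M=|v\cdot a|^2-|v\cdot b|^2$. On the other hand, $du$ is an orientation preserving isometry onto the plane $f_0\circ\varphi$. So $\det M=\delta j$, where $\delta=\delta(f_0\circ\varphi,f)\geq1$ by Lemma \ref{ProjectionLem}. Hence
\begin{equation}\label{KeyEq}
j=\frac{|v\cdot a|^2-|v\cdot b|^2}{\delta}\ \leq\ \frac{|a|^2}{\delta}\ \leq\ |a|^2.
\end{equation}
Integrating shows that \eqref{DifferenceEq} is nonnegative.

Suppose that it is zero. Then equality holds throughout \eqref{KeyEq} at every point, and in particular $v\cdot b=0$. At a point where $a=0$ we get $M=0$, so $d\varphi=0$. At a point where $a\neq0$ we get $\delta=1$, so $f=f_0\circ\varphi$ there and $\langle du\circ d\varphi,e\rangle=(v\cdot a)\,dz$. Since $du$ is conformal for $J_0$ and preserves orientation, $d\varphi$ is complex linear at that point. Thus $\varphi:(S,J)\to(S,J_0)$ is holomorphic. It has degree one, so it is a biholomorphism. In particular the first case never occurs, and $f=f_0\circ\varphi$ everywhere.
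\end{proof}

\begin{proof}[Proof of Theorem \ref{MainThm}]
By Remark \ref{IsogenyRem} we may regard $\rho$ as a maximal representation into $\sSO_0(2,3)$. Theorem \ref{ExistenceThm} provides a minimal surface $(J_0,f_0)$. By Lemma \ref{RetractionLem}, $f_0$ is an embedding, so it is a minimal immersion.

Let $(J_1,f_1)$ be another minimal surface. Applying Theorem \ref{EnergyThm} to each of the two gives $\Ee_{J_1}(f_1)=\Ee_{J_0}(f_0)$. By the equality case there is a biholomorphism $(S,J_1)\to(S,J_0)$ homotopic to the identity. That is, $[J_1]=[J_0]$ in $\Tt(S)$.

Finally, let $f$ be any equivariant harmonic map for $J_0$. Since $X$ is nonpositively curved, $f$ minimizes $\Ee_{J_0}$, so equality holds again. Hence $f=f_0\circ\varphi$, where $\varphi$ is an automorphism of $(\wS,J_0)$ commuting with $\Gamma$. A cocompact Fuchsian group has trivial centralizer, so $f=f_0$.
\end{proof}

This completes the proof of the main theorem. The same comparison also shows that the minimum of the energy is nondegenerate.

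\begin{Proposition}\label{HessianProp}
Let $(J_t,f_t)$ be a smooth family of conformal structures and $\rho$-equivariant maps, where $\rho$ is maximal and $(J_0,f_0)$ is a minimal surface. If the path $[J_t]$ in $\Tt(S)$ has nonzero velocity at $t=0$, then $\frac{d^2}{dt^2}\big|_{t=0}\Ee_{J_t}(f_t)>0$.
\end{Proposition}

\begin{proof}
Apply the proof of Theorem \ref{EnergyThm} to $(J_t,f_t)$. Since $r\circ f_0=\mathrm{id}$, the map $\varphi=r\circ f_t$ is a diffeomorphism with $j>0$ for small $t$. Let $k=\frac12\big(|d\varphi(\p_x)|_\sigma^2+|d\varphi(\p_y)|_\sigma^2\big)$. By Lemma \ref{ProjectionLem},
\[|v\cdot a|^2+|v\cdot b|^2=\tfrac12\big(|M\p_x|^2+|M\p_y|^2\big)\geq k\qquad\text{and}\qquad|v\cdot a|^2-|v\cdot b|^2=\delta j\geq j.\]
Adding these gives $2|a|^2\geq k+j$. Let $\mu_t$ be the Beltrami coefficient of $\varphi_*J_t$ with respect to $J_0$, so that $k/j=\frac{1+|\mu_t|^2}{1-|\mu_t|^2}\circ\varphi$. By \eqref{DifferenceEq},
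\[\Ee_{J_t}(f_t)-\Ee_{J_0}(f_0)\geq\int_S(k-j)\,dx\,dy\geq2\int_S|\mu_t|^2\,dA_\sigma.\]
Now $\mu_t=t\dot\mu+O(t^2)$, and $\dot\mu\neq0$ because it represents the velocity of the path $[\varphi_*J_t]=[J_t]$.
\end{proof}

\begin{Remark}
For $g-1<d\leq3g-3$, the representations in $\Rr_d(\sSp(4,\R))$ are reductive with finite centralizer \cite{BGG12}, and their harmonic maps depend smoothly on $(J,\rho)$ \cite{EL81,Sle20}. By Proposition \ref{HessianProp}, the Hessian of $\Ee_\rho$ at $[J_\rho]$ is then positive definite, so $\rho\mapsto[J_\rho]$ is smooth by the implicit function theorem. By uniqueness, this map is equivariant for the mapping class group. Its graph, written in Higgs bundle coordinates, is the fiber bundle over $\Tt(S)$ with which Collier parameterizes $\Rr_d(\sSp(4,\R))$ in \cite{Col16}.
\end{Remark}

\begin{thebibliography}{BGG12}

\bibitem[AC19]{AC19} D.~Alessandrini and B.~Collier, \emph{The geometry of maximal components of the $\mathsf{PSp}(4,\R)$ character variety}, Geom. Topol. \textbf{23} (2019), 1251--1337.

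\bibitem[Bar09]{Bar09} D.~Baraglia, \emph{$G_2$ geometry and integrable systems}, D.Phil. thesis, University of Oxford, 2009.

\bibitem[BGG12]{BGG12} S.~Bradlow, O.~Garc\'ia-Prada and P.~Gothen, \emph{Deformations of maximal representations in $\sSp(4,\R)$}, Q. J. Math. \textbf{63} (2012), 795--843.

\bibitem[BS10]{BS10} F.~Bonsante and J.-M.~Schlenker, \emph{Maximal surfaces and the universal Teichm\"uller space}, Invent. Math. \textbf{182} (2010), 279--333.

\bibitem[BST17]{BST17} F.~Bonsante, A.~Seppi and A.~Tamburelli, \emph{On the volume of anti-de Sitter maximal globally hyperbolic three-manifolds}, Geom. Funct. Anal. \textbf{27} (2017), 1106--1160.

\bibitem[Col16]{Col16} B.~Collier, \emph{Maximal $\sSp(4,\R)$ surface group representations, minimal immersions and cyclic surfaces}, Geom. Dedicata \textbf{180} (2016), 241--285.

\bibitem[Cor88]{Cor88} K.~Corlette, \emph{Flat $G$-bundles with canonical metrics}, J. Differential Geom. \textbf{28} (1988), 361--382.

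\bibitem[CTT19]{CTT19} B.~Collier, N.~Tholozan and J.~Toulisse, \emph{The geometry of maximal representations of surface groups into $\sSO_0(2,n)$}, Duke Math. J. \textbf{168} (2019), 2873--2949.

\bibitem[EL81]{EL81} J.~Eells and L.~Lemaire, \emph{Deformations of metrics and associated harmonic maps}, Proc. Indian Acad. Sci. Math. Sci. \textbf{90} (1981), 33--45.

\bibitem[EW76]{EW76} J.~Eells and J.~C.~Wood, \emph{Restrictions on harmonic maps of surfaces}, Topology \textbf{15} (1976), 263--266.

\bibitem[Got01]{Got01} P.~Gothen, \emph{Components of spaces of representations and stable triples}, Topology \textbf{40} (2001), 823--850.

\bibitem[Lab08]{Lab08} F.~Labourie, \emph{Cross ratios, Anosov representations and the energy functional on Teichm\"uller space}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{41} (2008), 437--469.

\bibitem[Lab17]{Lab17} F.~Labourie, \emph{Cyclic surfaces and Hitchin components in rank $2$}, Ann. of Math. (2) \textbf{185} (2017), 1--58.

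\bibitem[LTW20]{LTW20} F.~Labourie, J.~Toulisse and M.~Wolf, \emph{Plateau problems for maximal surfaces in pseudo-hyperbolic spaces}, arXiv:2006.12190.

\bibitem[LZ26]{LZ26} Q.~Li and J.~Zhang, \emph{Infinitesimal rigidity of cyclic surfaces and alternating surfaces}, arXiv:2605.10554.

\bibitem[Mes07]{Mes07} G.~Mess, \emph{Lorentz spacetimes of constant curvature}, Geom. Dedicata \textbf{126} (2007), 3--45.

\bibitem[Sle20]{Sle20} I.~Slegers, \emph{Equivariant harmonic maps depend real analytically on the representation}, arXiv:2007.14291.

\bibitem[SU82]{SU82} J.~Sacks and K.~Uhlenbeck, \emph{Minimal immersions of closed Riemann surfaces}, Trans. Amer. Math. Soc. \textbf{271} (1982), 639--652.

\bibitem[SY79]{SY79} R.~Schoen and S.-T.~Yau, \emph{Existence of incompressible minimal surfaces and the topology of three dimensional manifolds with non-negative scalar curvature}, Ann. of Math. (2) \textbf{110} (1979), 127--142.

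\bibitem[Tol79]{Tol79} D.~Toledo, \emph{Harmonic maps from surfaces to certain Kaehler manifolds}, Math. Scand. \textbf{45} (1979), 13--26.

\bibitem[Tou17]{Tou17} J.~Toulisse, \emph{Higgs bundles, pseudo-hyperbolic geometry and maximal representations}, arXiv:1709.06197.

\end{thebibliography}

\end{document}
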